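\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{CorollaryC}{Corollary C}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Hyp}{\operatorname{Hyp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\FF}{\mathbb F}
\newcommand{\I}{\mathcal I}
\newcommand{\br}[1]{\overline{#1}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Signalizer functors without an ambient group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an elementary abelian $r$-group. The Signalizer Functor Theorem of Glauberman and McBride assembles a compatible family of finite $r'$-groups into a single one, provided that its members are $K$-groups and are given as subgroups of a group on which $A$ acts. We show that the ambient group is unnecessary when $A$ has rank at least $4$. This bound is best possible.

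We also show, without the Classification, that the $K$-group hypothesis may be dropped when $A$ has rank at least $3d+4$. Here $d$ bounds the ranks of the groups of automorphisms that $A$ induces on nonabelian composition factors.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
Let $r$ be a prime and $A$ an elementary abelian $r$-group of rank $m(A)$. When $A$ acts on a finite $r'$-group $G$, the fixed point subgroups $C_G(B)$, for $1\ne B\le A$, form an amalgam. The subject of this work is the question of which amalgams arise in this way.

Signalizer functor theory gives an answer for amalgams that already lie in a group. An \emph{$A$-signalizer functor} on a group $X$ admitting $A$ assigns to each $a\in A^\#$ a finite $A$-invariant $r'$-subgroup $\theta(a)\le C_X(a)$, subject to $\theta(a)\cap C_X(b)\le\theta(b)$. It is \emph{complete} if some finite $A$-invariant $r'$-subgroup $G$ has $C_G(a)=\theta(a)$ for every $a$. For solvable $\theta(a)$, completeness was proved by Goldschmidt \cite{Go} when $m(A)\ge4$ and by Glauberman \cite{Gl} when $m(A)\ge3$. Following Gorenstein and Lyons \cite{GL}, McBride \cite{McB1,McB2} extended this to \emph{$K$-groups}, the finite groups whose simple sections are all known. Flavell's theory of automorphisms of $K$-groups \cite{I,II} led to a second proof \cite{F}, in which $X$ may be infinite. All of these results presuppose $X$, and the nonsolvable ones depend on detailed properties of the known simple groups. We address both restrictions.

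\begin{Definition}\label{intro:1}
An \emph{abstract $A$-signalizer functor} $\theta$ consists of
\begin{itemize}
\item a finite $r'$-group $\theta(B)$ admitting $A$, for each $1\ne B\le A$; and
\item an $A$-monomorphism $\theta(C)\to\theta(B)$ with image $C_{\theta(B)}(C)$, whenever $B\le C$.
\end{itemize}
These maps are required to be transitive and to be the identity when $B=C$. We treat them as inclusions. A \emph{realization} of $\theta$ is a finite $r'$-group $G$ admitting $A$, together with compatible $A$-isomorphisms $\theta(B)\to C_G(B)$.
\end{Definition}

\begin{TheoremA}
Let $\theta$ be an abstract $A$-signalizer functor whose values are $K$-groups. If $m(A)\ge4$ then $\theta$ has a realization. It is a $K$-group and is unique up to a unique isomorphism.
\end{TheoremA}

Granted the Classification, the obvious necessary conditions on an amalgam are therefore sufficient. Rank $3$ is enough for the classical theorem, but Theorem~A fails in rank $3$ for every $r$; see Example~\ref{main:1}.

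The second result has no $K$-group hypothesis. If $A$ acts on a finite group $G$ then it permutes the nonabelian composition factors $E$ of $G$, in a sense recalled in \S\ref{prel}. Let $d(G)$ be the largest rank of $N_A(E)/C_A(E)$, with $d(G)=0$ if $G$ is solvable. Let $d(\theta)$ be the largest of the numbers $d(\theta(B))$.

\begin{TheoremB}
Let $\theta$ be an abstract $A$-signalizer functor with $m(A)\ge 3d(\theta)+4$. Then $\theta$ has a realization, unique up to a unique isomorphism.
\end{TheoremB}

A signalizer functor on a group becomes an abstract one on setting $\theta(B)=\bigcap_{b\in B^\#}\theta(b)$.

\begin{CorollaryC}
An $A$-signalizer functor $\theta$ on an arbitrary group is complete if $m(A)\ge3d(\theta)+4$.
\end{CorollaryC}

Theorem~B and Corollary~C are independent of the Classification. For instance, rank $4$ suffices if $\Out(E)$ is an $r'$-group for each nonabelian composition factor $E$ of each $\theta(B)$, and rank $7$ suffices if these groups $\Out(E)$ have cyclic Sylow $r$-subgroups. Nothing else need be known about $E$. We do not obtain a Classification-free theorem when $d(\theta)$ is large compared with $m(A)$.

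The proofs do not use McBride's theorem. In \S\ref{con} we establish the connectivity properties that we need of the poset of $r$-subgroups of $GA$. They are used in \S\ref{ext} to show that realizability is preserved by extensions, which reduces the problem to functors with no proper normal subfunctor. The solvable case is treated in \S\ref{sol} by adapting classical arguments. In \S\ref{cf} and \S\ref{non} we follow a largest nonabelian composition factor $L$ through the amalgam and glue its occurrences into a homomorphism $\theta\to\Aut(L)$. The proofs are completed in \S\ref{main}.

\section{Preliminaries}\label{prel}
An \emph{$A$-group} is a finite $r'$-group on which $A$ acts, and a \emph{functor} is an abstract $A$-signalizer functor. We write $\theta(b)$ for $\theta(\gen b)$ and $\Hyp(B)$ for the set of subgroups of index $r$ in $B$. For an $A$-group $G$, the functor $B\mapsto C_G(B)$ is denoted by $\theta_G$.

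The standard facts about coprime action are used without comment; see \cite[Chapter~8]{KS} and \cite[\S2]{F}. Thus fixed points commute with quotients and with products of invariant subgroups. The maximal $A$-invariant $p$-subgroups of $G$ are Sylow subgroups and are conjugate under $C_G(A)$. Moreover, if $A\ne1$ then $G=\gen{C_G(B)\mid B\in\Hyp(A)}$, so $G=\gen{C_G(a)\mid a\in A^\#}$ if $A$ is noncyclic.

\begin{Definition}\label{prel:1}
Let $\theta$ be a functor.
\begin{itemize}
\item A \emph{subfunctor} $\psi$ is a family of $A$-invariant subgroups $\psi(B)\le\theta(B)$ with $\psi(B)\cap\theta(C)=\psi(C)$ whenever $B\le C$. It is \emph{normal} if $\psi(B)\unlhd\theta(B)$ for all $B$. The quotients then form a functor $\theta/\psi$.
\item $\theta$ is \emph{simple} if $\theta\ne1$ and its only normal subfunctors are $1$ and $\theta$.
\item A \emph{homomorphism} $\phi$ from $\theta$ to a group $X$ is a family of homomorphisms $\phi_B:\theta(B)\to X$ compatible with the inclusions.
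\end{itemize}
\end{Definition}
\noindent If $A$ acts on $X$ and $\phi$ is $A$-equivariant then the kernels form a normal subfunctor.

Neither part of the next result depends on the Classification.

\begin{Theorem}\label{prel:2}
Let $G$ be an $A$-group.
\begin{enumerate}
\item[(a)] {\rm(Glauberman \cite{Gl})} If $G$ is solvable and $m(A)\ge3$ then every subfunctor of $\theta_G$ equals $\theta_M$ for some $A$-invariant $M\le G$.
\item[(b)] {\rm(Martineau \cite{Ma})} If $C_G(A)=1$ then $G$ is solvable.
\end{enumerate}
\end{Theorem}

The following is all that we require of the known simple groups.

\begin{Theorem}\label{prel:3}
Let $L$ be a nonabelian simple $K$-group of order prime to $r$.
\begin{enumerate}
\item[(a)] $r$ is odd and $\Aut(L)/O_{r'}(\Aut(L))$ is a cyclic $r$-group.
\end{enumerate}
Let $\sigma\in\Aut(L)$ have order $r$ and put $D=C_L(\sigma)$.
\begin{enumerate}
\item[(b)] $C_{\Aut(L)}(D)=\gen\sigma$.
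\item[(c)] $L$ has a $\sigma$-invariant solvable subgroup $P$ with $L=\gen{P,D}$ and $D=D'C_P(\sigma)$.
\end{enumerate}
\end{Theorem}
\begin{proof}
By \cite[Theorems~2.5.12 and 7.1.2]{GLS}, (a) holds, and nontrivial $r$-elements of $\Aut(L)$ occur only for $L$ of Lie type, where they are conjugate to standard field automorphisms.

(b). By (a) and \cite[Theorem~4.1(e)]{I}, the centralizer is a cyclic $r$-group. A field automorphism $\tau$ with $\tau^r=\sigma$ has $|C_L(\tau)|<|D|$, so it does not centralize $D$.

(c). Take $\sigma$ to be standard and $P$ to be the standard Borel subgroup. Then $D$ covers the Weyl group, so $L=\gen{P,D}$. Also $C_P(\sigma)$ is a Borel subgroup of $D$, so its overgroups in $D$ are self-normalizing. Hence the normal subgroup $D'C_P(\sigma)$ is $D$.
\end{proof}

Let $G$ be an $A$-group. Choose a $GA$-invariant series $1=G_0\le\dots\le G_t=G$ in which each factor is abelian or a direct product of nonabelian simple groups. Let $\Omega(G)$ be the set of these nonabelian simple groups. It is permuted by $GA$. By the Jordan--H\"older Theorem for groups with operators, this action and the action of $N_{GA}(E)$ on each $E\in\Omega(G)$ do not depend on the series.

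\begin{Definition}\label{prel:4}
Let $e\ge0$. The $A$-group $G$ is \emph{$e$-tame} if, for all $B\le A$ and $E\in\Omega(C_G(B))$, either $E$ is a $K$-group or $m(N_A(E)/C_A(E))\le e$.
\end{Definition}
\noindent Thus $K$-groups are $0$-tame. The property passes to $A$-invariant normal subgroups, quotients, extensions and the subgroups $C_G(B)$. It is retained when $A$ is replaced by a subgroup.

\section{Connectivity}\label{con}
For an $A$-group $G$, let $\Delta(G,A)$ be the poset of nontrivial $r$-subgroups of $GA$. Topological terms refer to order complexes. Fix a prime $p\ne r$. Homology and cohomology in this section have coefficients in $\FF_p$. Our objective is:

\begin{Theorem}\label{con:1}
Let $G$ be an $e$-tame $A$-group.
\begin{enumerate}
\item[(a)] If $m(A)\ge e+3$ then $\Delta(G,A)$ is simply connected.
\item[(b)] If $m(A)\ge e+4$ then $H_2(\Delta(G,A))=0$.
\end{enumerate}
\end{Theorem}

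Quillen \cite[Theorem~11.2]{Q} proved that
\begin{equation}\label{quillen}
\text{if $G$ is solvable then $\Delta(G,A)$ is $(m(A)-2)$-connected.}
\end{equation}
For nonsolvable $G$, simple connectivity was conjectured, and proved in many cases, by Aschbacher \cite{A}; see also \cite{MP}. Our reduction to products of simple groups follows these sources. For $K$-groups, (a) can be deduced by applying the main theorem of \cite{F} to a universal completion. We give a direct proof, since (b) needs a refinement of it.

The members of $\Delta(G,A)$ are the groups $B^g$ with $1\ne B\le A$ and $g\in G$, and $B^g$ determines $B$ and the coset $C_G(B)g$. Those properly containing $B$ form a copy of $\Delta(C_G(B),A/B)$. For any subgroup $M\le G$, put
\[ \Gamma(M)=\{B^g\mid 1\ne B\le A,\ g\in M\}. \]
This is the coset poset of the amalgam of subgroups $M\cap C_G(B)$. By Tits' Lemma \cite{T}, it is connected if and only if these subgroups generate $M$, and simply connected if and only if $M$ is the universal completion of the amalgam. In particular $\Delta(G,A)$ is connected when $m(A)\ge2$.

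The following facts are standard; see \cite[\S\S9--10]{Bj}.

\begin{Lemma}\label{con:2}\mbox{}
\begin{enumerate}
\item[(a)] Let $Y$ be obtained from a complex $X$ by attaching a cone over a subcomplex $Z$. If $Z$ is connected then $X\to Y$ is bijective on $\pi_0$ and surjective on $\pi_1$. If $Z$ is simply connected then it is bijective on $\pi_1$ and surjective on $H_2$. If also $H_2(Z)=0$ then it is bijective on $H_2$.
\item[(b)] The join of an $i$-connected and a $j$-connected complex is $(i+j+2)$-connected, where $(-1)$-connected means nonempty.
\item[(c)] {\rm(Carrier Lemma)} Assign to each simplex $s$ of $X$ a $(\dim s)$-connected subcomplex $Y_s$ of $Y$, preserving inclusions. Any two maps $X\to Y$ that send each $s$ into $Y_s$ are homotopic.
\end{enumerate}
\end{Lemma}

\begin{Lemma}\label{con:3}
Let $H\in\Hyp(A)$. Up to homotopy, $\Delta(G,A)$ is obtained from $\Delta(G,H)$ by attaching cones over copies of $\Delta(C_G(a),A/\gen a)$ with $a\in A\setminus H$.
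\end{Lemma}
\begin{proof}
The poset of those $X$ with $X\cap GH\ne1$ deformation retracts onto $\Delta(G,H)$ by $X\mapsto X\cap GH$. The remaining $X$ have order $r$ and their links are as stated.
\end{proof}

We next study the configuration to which Theorem~\ref{con:1} will be reduced. For a group $X$ and a set $S$, write $X[S]$ for the group of functions $S\to X$, and $x_S$ for the constant function with value $x$. Functions on a subset are extended by the value $1$.

\begin{Hypothesis}\label{con:4}\mbox{}
\begin{itemize}
\item $L$ is a nonabelian simple $r'$-group and $\sigma\in\Aut(L)$. Either $\sigma=1$, or $L$ is a $K$-group and $\sigma$ has order $r$.
\item $A=H\times\gen\sigma$ and $G=L[H]$, with $H$ acting by translation and $\sigma$ acting on values.
\item If $\sigma\ne1$ then $D$ and $P$ are as in Theorem~\ref{prel:3}. If $\sigma=1$ then $P$ is a nontrivial cyclic subgroup of $L$.
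\item $o$ is the identity of $H$ and $G^*=\{g\in G\mid g(o)\in P\}$.
\end{itemize}
\end{Hypothesis}
\noindent We regard $H$ as an affine space over $\FF_r$. Since $G=C_G(H)G^*$, we have $\Delta(G,H)\subseteq\Gamma(G^*)$. In particular $\Gamma(G^*)=\Delta(G,A)$ if $\sigma=1$.

\begin{Lemma}\label{con:5}
Assume Hypothesis~\ref{con:4} with $m(A)=3$. Then $\Delta(G,A)$ and $\Gamma(G^*)$ are simply connected.
\end{Lemma}
\begin{proof}
Let $(M,S)$ be $(G,\emptyset)$ or $(G^*,\{o\})$, taking the former if $\sigma=1$. Let $W$ be the universal completion of the groups $M\cap C_G(B)$. We must show that $W\to M$ is an isomorphism. For each line $\ell$ missing $S$, the map $x\mapsto x_\ell$ is a homomorphism $L\to W$. We shall find a generating set $\mathcal S$ of $L$, subgroups $W_u\le W$ for $u\in H$, and elements $x_u\in W_u$ for $x\in\mathcal S$ and $u\notin S$, such that:
\begin{enumerate}
\item[(i)] the groups $W_u$ commute pairwise and generate $W$;
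\item[(ii)] if $u\notin S$ then $W_u$ is generated by the $x_u$, which map to the elements of $M$ with the same names; if $u\in S$ then $W_u$ maps isomorphically to $P[u]$;
\item[(iii)] $x_\ell=\prod_{u\in\ell}x_u$ for each $x\in\mathcal S$ and each line $\ell$ missing $S$.
\end{enumerate}

Suppose $\sigma=1$, so that $H$ has dimension $3$. Let $\mathcal S=L$. By \eqref{quillen}, $\gen x[H]$ is the universal completion of its fixed point subgroups, so it embeds in $W$. This defines $x_u$ and hence $W_u$. Only the commutation in (i) needs proof.

Let $x,y\in L$, let $\pi$ be a plane missing $u$ and let $\pi'$ be the parallel plane through $u$. By coprime action, $\gen x[\pi']$ is generated by the $x_\ell$ with $\ell\subset\pi'$. Each of these commutes with $y_\pi$ in some $C_G(h)$, $h\in H^\#$. Hence $[x_u,y_\pi]=1$. Likewise $\gen y[H]$ is generated by the $y_\pi$ for all planes $\pi$, and so by $y_H$ and those $y_\pi$ with $u\notin\pi$. If $v\ne u$, evaluation at $u$ shows that $y_v$ is a product of the latter. Thus $[x_u,y_v]=1$.

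Suppose $\sigma\ne1$, so that $H$ is a plane. Let $\mathcal S=P\cup D$. By \eqref{quillen}, $P[H]$ embeds in $W$. So does $M\cap C_G(\sigma)$, which contains $D[H\setminus S]$, and the two embeddings agree on $C_P(\sigma)[H]$. This defines the $x_u$ and $W_u$, and gives (ii) and (iii). Since $D=D'C_P(\sigma)$, we have $W_u=\gen{P[u],D'[u]}$ for $u\notin S$.

Let $u\in H$ and $y\in D$, and let $\ell$ be a coset of $\gen h$ missing $S\cup\{u\}$, where $h\in H^\#$. Put $\ell'=u\gen h$. The group $P[\ell']$ is generated by its intersections with the groups $C_G(b)$, $b\in\gen{h,\sigma}^\#$. Each intersection commutes with $y_\ell$ in $M\cap C_G(b)$. Hence $[P[u],y_\ell]=1$. As $r\ge3$, any $v\notin S\cup\{u\}$ lies on two lines $\ell_1,\ell_2$ missing $S\cup\{u\}$, and $[y_{\ell_1},y'_{\ell_2}]=[y,y']_v$ for $y,y'\in D$. So $P[u]$ commutes with $D'[v]$, and the groups $W_u$ commute pairwise.

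For $h\in H^\#$, the group $M\cap C_G(h\sigma^j)$ has one direct factor for each coset $\ell$ of $\gen h$. If $\ell$ meets $S$, this factor lies in $P[H]$. Otherwise it is a copy of $L=\gen{P,D}$ and is generated by its intersections with $P[H]$ and $D[H\setminus S]$. Therefore the $W_u$ generate $W$, and (i) holds.

Now consider both cases. By (ii), $W\to M$ is onto. Let $w$ be a word in $\mathcal S$ that is trivial in $L$, and let $w_u\in W_u$ be the corresponding word in the $x_u$. By (i) and (ii), such elements $w_u$ generate the kernel $Z$. By (i) and (iii),
\[ \prod_{u\in\ell}w_u=1 \]
for every line $\ell$ missing $S$. So $w_u$ lies in $W_u$ and in the product of the other $W_v$, whence it is central. If $S=\{o\}$, define $w_o$ by $\prod_{u\in H}w_u=1$. The displayed equation then holds for all lines. Multiplying it over the lines through $u$ in a plane gives $w_u^r=1$. Thus $Z$ is central of exponent dividing $r$. As $M$ is a finite $r'$-group, $W\cong Z\times M$. But $W$ is generated by $r'$-groups, so $Z=1$.
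\end{proof}

\begin{Lemma}\label{con:6}
Let $(G,A,e)$ be a counterexample to one part of Theorem~\ref{con:1} with $|G|+|A|$ minimal. In the case of part (b), assume that part (a) has been proved. Then Hypothesis~\ref{con:4} holds, with $m(A)=3$ for (a) and $m(A)=4$ for (b).
\end{Lemma}
\begin{proof}
Suppose $1<N<G$ is normal and $A$-invariant, and put $\br G=G/N$. The mapping cylinder of $\Delta(G,A)\to\Delta(\br G,A)$ is built from $\Delta(G,A)$ by adjoining the members of $\Delta(\br G,A)$ in order of decreasing rank. When a conjugate of $B$ is adjoined, its link is isomorphic to the join
\[ \Delta(N,B)*\Delta(C_{\br G}(B),A/B). \]
For $B=A$ this satisfies the conclusion, by minimality. For $B<A$ it is simply connected, as both factors are nonempty and one is connected. In case (b) it is even $2$-connected: either both factors are connected, or one of $B$ and $A/B$ has rank $m(A)-1$ and (a) applies. By Lemma~\ref{con:2}(a), $G$ inherits the conclusion from $\br G$, a contradiction.

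So there is no such $N$. By \eqref{quillen}, $G$ is the direct product of the $A$-conjugates of a nonabelian simple group $L$. Also $C_A(G)=1$, for otherwise $\Delta(G,A)$ is contractible. Hence $A_1=N_A(L)$ is faithful on $L$. Lemmas~\ref{con:3} and \ref{con:2}(a) show that the conclusion fails for $\Delta(G,A_0)$, for every $A_0\in\Hyp(A)$.

For $B\le A_0\le A$, the group $C_G(B)$ is a direct product indexed by the $B$-orbits on the components of $G$. The stabilizer in $A_0$ of each factor is $(A_0\cap A_1)B$, and $B$ acts trivially. So $G$ is $m(A_0\cap A_1)$-tame as an $A_0$-group.

Suppose $L$ is not a $K$-group, so $m(A_1)\le e$. If $A_1\ne1$ then $G$ is $(e-1)$-tame for any hyperplane not containing $A_1$, contrary to minimality. Thus $A_1=1$. If instead $L$ is a $K$-group then $|A_1|\le r$. In both cases Hypothesis~\ref{con:4} holds and $G$ is $0$-tame. Since the conclusion fails for hyperplanes, minimality forces the stated value of $m(A)$.
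\end{proof}

\begin{proof}[Proof of Theorem~\ref{con:1}]
Part (a) follows from Lemmas~\ref{con:5} and \ref{con:6}. For (b) we may assume Hypothesis~\ref{con:4} with $m(A)=4$. Put $\Delta=\Delta(G,A)$ and $\Gamma=\Gamma(G^*)$, and let $\Gamma_2$ be the set of noncyclic members of $\Gamma$.

\emph{Step 1: $H_2(\Gamma_2)\to H_2(\Delta)$ is onto.} Let $B\le A$ have order $r$. If $B\ne\gen\sigma$ then $C_G(B)$ and $A/B$ satisfy Hypothesis~\ref{con:4}, with $G^*\cap C_G(B)$ in the role of $G^*$. So the link of $B$ in $\Gamma$ is simply connected by Lemma~\ref{con:5}. If $B=\gen\sigma$ then the link is all of $\Delta(D[H],H)$, which is simply connected by (a). Hence $H_2(\Gamma_2)\to H_2(\Gamma)$ is onto. Now $\Gamma\supseteq\Delta(G,H)$. Either $H=A$, or $H_2(\Delta(G,H))\to H_2(\Delta)$ is onto by (a) and Lemma~\ref{con:3}.

\emph{Step 2: $G$ acts trivially on $H_2(\Delta)$.} Let $1\ne c\in P[o]$. For $X\in\Gamma_2$ let $Y_X$ be generated by the $X$-conjugates of $P[o]$. Write $X=B^g$ with $g\in G^*$. As $P[o]\unlhd G^*$, we have $Y_X\le P[H]^g$, so $Y_X$ is solvable. By \eqref{quillen}, $\Delta(Y_X,X)$ is $(m(X)-2)$-connected.

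A chain in $\Gamma_2$ with largest member $X$ has dimension at most $m(X)-2$. Both it and its conjugate by $c$ lie in $\Delta(Y_X,X)$, and this poset increases with $X$. By the Carrier Lemma, the inclusion $\Gamma_2\to\Delta$ is homotopic to its composite with $c$. Step~1 shows that $c$ acts trivially on $H_2(\Delta)$. The $GA$-conjugates of $c$ generate $G$.

\emph{Step 3: $H^2(\Delta)^G=0$.} Since $\Delta$ is simply connected, equivariant cohomology gives an exact sequence
\[ H^2(G)\xrightarrow{\ \alpha\ }H^2_G(\Delta)\longrightarrow H^2(\Delta)^G\longrightarrow H^3(G)\xrightarrow{\ \beta\ }H^3_G(\Delta). \]
Let $Q$ be an $A$-invariant Sylow $p$-subgroup of $G$. The maps $H^3(G)\to H^3(Q)\to H^3_Q(\Delta(Q,A))$ are injective, the second by \eqref{quillen}. So $\beta$ is injective.

Choose $A_0\le H$ of rank $3$. By (a) and Lemma~\ref{con:3}, $H^2_G(\Delta)\to H^2_G(\Delta(G,A_0))$ is injective. The isotropy spectral sequence for $\Delta(G,A_0)$ has
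\[ E_2^{ij}=\varprojlim\nolimits^{i}H^j(C_G(B)), \]
the limits being taken over $1\ne B\le A_0$. This poset is contractible and the groups $C_G(B)$ are perfect, so $E_2^{20}=E_2^{11}=0$. Hence $H^2_G(\Delta)$ embeds in $E_2^{02}$.

Put $V=H^2(G)=\bigoplus_{u\in H}H^2(L)$. Restriction identifies $H^2(C_G(B))$ with $V/[V,B]$. The $A_0$-module $V$ is semisimple. An irreducible summand $V_0$ has a nontrivial kernel $B_0$, and $V_0/[V_0,B]$ is $V_0$ for $B\le B_0$ and is $0$ otherwise. So $V\to E_2^{02}$ is an isomorphism. Therefore $\alpha$ is onto, and Step~3 follows.

Steps 2 and 3 give (b).
\end{proof}

\begin{Corollary}\label{con:7}
Let $X$ be any group.
\begin{enumerate}
\item[(a)] If $G$ is $e$-tame and $m(A)\ge e+3$ then every homomorphism $\theta_G\to X$ extends uniquely to $G$.
\item[(b)] Let $\theta$ be a functor with $e$-tame values. Let $\mathcal U$ be an upward closed set of nontrivial subgroups of $A$ that contains every $B\ne1$ with $m(A/B)\le e+2$. Then every compatible family of homomorphisms $\theta(B)\to X$, $B\in\mathcal U$, extends uniquely to $\theta$.
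\end{enumerate}
If $A$ acts on $X$ and the given maps are equivariant then so are the extensions.
\end{Corollary}
\begin{proof}
(a) is Theorem~\ref{con:1}(a) and Tits' Lemma. For (b), apply (a) to the $A/B$-group $\theta(B)$, taking the subgroups $B\notin\mathcal U$ in order of decreasing rank. Equivariance follows from uniqueness.
\end{proof}

\section{Extensions}\label{ext}

\begin{Theorem}\label{ext:1}
Let $m(A)\ge e+4$ and let $\psi$ be a normal subfunctor of the functor $\theta$. If $\psi$ and $\theta/\psi$ have $e$-tame realizations then so does $\theta$.
\end{Theorem}

We adopt these hypotheses for the rest of the section. Let $N$ and $\br G$ be the realizations of $\psi$ and $\br\theta=\theta/\psi$. The values of $\theta$ are $e$-tame, since those of $\psi$ and $\br\theta$ are.

\begin{Lemma}\label{ext:2}
There is an equivariant homomorphism $\theta\to\Aut(N)$ under which $\theta(B)$ acts on $\psi(B)$ by conjugation, and each element of $\psi(B)$ acts as the corresponding inner automorphism of $N$.
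\end{Lemma}
\begin{proof}
Let $C\in\Hyp(A)$ and $g\in\theta(C)$. Conjugation by $g$ acts compatibly on the groups $\psi(B)$, $1\ne B\le C$. By Corollary~\ref{con:7}(a), applied to the $C$-group $N$, it extends to an automorphism of $N$.

Let $B$ be noncyclic. If $B<A$ then $\theta(B)$ is generated by the groups $\theta(C)$ with $B\le C\in\Hyp(A)$. So for each $g\in\theta(B)$ there is an automorphism of $N$ that agrees with conjugation by $g$ on $\psi(b)$ for every $b\in B^\#$. It is unique, because these groups generate $N$. Two hyperplanes have noncyclic intersection, so the same holds for $B=A$.

We now have compatible equivariant homomorphisms $\theta(B)\to\Aut(N)$ for all noncyclic $B$. Corollary~\ref{con:7}(b) extends them to $\theta$. The remaining assertions hold for the elements of $\theta(C)$ and $\psi(C)$ with $B\le C\in\Hyp(A)$, and hence in general.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ext:1}]
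We use induction on $|N|$. If $1<M<N$ is characteristic then $\theta_M$ is normal in $\theta$ by Lemma~\ref{ext:2}. Induction realizes first $\theta/\theta_M$ and then $\theta$. So we may assume that $Z(N)=1$ or that $N$ is an elementary abelian $p$-group. It suffices to embed $\theta$ equivariantly in an $A$-group $G$ that is an extension of $N$ by $\br G$. Such a group is $e$-tame and satisfies $|C_G(B)|=|\psi(B)||\br\theta(B)|=|\theta(B)|$.

Suppose $Z(N)=1$. Lemma~\ref{ext:2} gives a homomorphism $\br\theta\to\Out(N)$, which extends to $\br G$. Let $G$ be the fibre product of $\Aut(N)$ and $\br G$ over $\Out(N)$. The natural map $\theta\to G$ is an equivariant embedding.

Suppose $N$ is an elementary abelian $p$-group. Put $K=\br GA$ and $K_B=N_K(B)=\br\theta(B)A$. By Lemma~\ref{ext:2} and Corollary~\ref{con:7}(a), $N$ is an $\FF_pK$-module. Embed it in a free module $I$ of finite rank. Pushing out $\theta(B)A$ along $\psi(B)\to I$ gives an extension
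\[ 1\longrightarrow I\longrightarrow\mathcal E_B\longrightarrow K_B\longrightarrow1 \]
that contains $\theta(B)A$. For $B\le C$, the group $\mathcal E_C$ is the inverse image of $K_C$ in $\mathcal E_B$.

As $I$ is free, it has a complement $S_B$ in $\mathcal E_B$, unique up to conjugation by $I$. For $B<C$ choose $u_{BC}\in I$ with $(S_C)^{u_{BC}}\le S_B$. For $B<C<D$, the element
\[ u_{CD}-u_{BD}+u_{BC} \]
normalizes $S_D$ and so lies in $C_I(K_D)$. The chains of nontrivial subgroups of $A$ represent the $K$-orbits of simplices of $\Delta=\Delta(\br G,A)$, and a chain with largest member $D$ has stabilizer $K_D$. So the displayed elements define a $2$-cocycle in the complex $\Hom_K(C_*(\Delta;\FF_p),I)$.

Since $I$ is injective, the second cohomology of this complex is $\Hom_K(H_2(\Delta;\FF_p),I)$. This vanishes by Theorem~\ref{con:1}(b). After altering each $u_{BC}$ by an element of $C_I(K_C)$, we therefore have $u_{BD}=u_{BC}+u_{CD}$. For each $B<A$, replace $S_B$ by its conjugate under $-u_{BA}$. Then $S_C\le S_B$ whenever $B\le C$.

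We obtain compatible embeddings $\mathcal E_B\to I\rtimes K$. Let $A$ act on $I\rtimes\br G$ through its embedding in $\mathcal E_A$. Then $\theta$ embeds equivariantly in $I\rtimes\br G$, with $\psi$ mapping into $N$. The induced homomorphism $\br\theta\to(I/N)\rtimes\br G$ extends to $\br G$. The image of the extension is an $A$-invariant complement to $I/N$, and its inverse image in $I\rtimes\br G$ is the required group $G$.
\end{proof}

\section{Solvable functors}\label{sol}
In this section $m(A)\ge4$ and $\theta$ is a functor. We prove:

\begin{Theorem}\label{sol:1}
If $\theta$ is simple and its values are solvable then it is realized by a $p$-group, for some prime $p$.
\end{Theorem}

The first lemma does not assume solvability. It adapts the Transitivity Theorem of signalizer functor theory \cite[\S11.1]{KS}, with Theorem~\ref{ext:1} taking the place of the ambient group.

\begin{Lemma}\label{sol:2}
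Let $p$ be a prime that divides the order of some $\theta(B)$.
\begin{enumerate}
\item[(a)] $\theta$ has a subfunctor $Q$ that is realized by a $p$-group and has $Q(B)$ a Sylow $p$-subgroup of $\theta(B)$ for all $B$.
\item[(b)] There exist $C\in\Hyp(A)$ and $1\ne z\in\theta(C)$ such that $z$ lies in the center of a Sylow $p$-subgroup of $\theta(B)$ whenever $1\ne B\le C$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a). Let $\mathcal Q$ be the set of subfunctors that are realized by $p$-groups. If $T$ is an $A$-invariant $p$-subgroup of $\theta(B)$ then $\theta_T\in\mathcal Q$, by means of the inclusions $C_T(C)\le\theta(BC)\le\theta(C)$. So it suffices to prove that the maximal members of $\mathcal Q$ are conjugate under $\theta(A)$.

If not, choose nonconjugate maximal members $Q_1,Q_2$ with $R=Q_1\cap Q_2$ as large as possible. By Theorem~\ref{prel:2}(a), $R$ is realized by a proper subgroup of the realization of $Q_i$. That subgroup is proper in its normalizer. So there are $C_i\in\Hyp(A)$ and an $A$-invariant $T_i\le Q_i(C_i)$ such that $T_i\not\le R(C_i)$ and $T_i$ normalizes $R(b)$ for all $b\in C_i^\#$. Put $B=C_1\cap C_2$, which is noncyclic, and
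\[ M=\{g\in\theta(B)\mid g\text{ normalizes }R(b)\text{ for all }b\in B^\#\}. \]
For any $1\ne C\le A$, the group $R(C)$ is generated by the groups $C_{R(b)}(C)$, $b\in B^\#$. Hence $C_M(C)$ normalizes $R(C)$.

Choose an $A$-invariant Sylow $p$-subgroup $T$ of $M$ and $c\in C_M(A)$ with $T_1\le T$ and $T_2^c\le T$. Then $R^c=R$ and $R(B)\le T$. The family $C\mapsto R(C)C_T(C)$ is a subfunctor in which $R$ is normal, and the quotient is realized by $T/R(B)$. By Theorem~\ref{ext:1} it belongs to $\mathcal Q$. A maximal member of $\mathcal Q$ containing it meets both $Q_1$ and $Q_2^c$ in more than $R$, and so is conjugate to both. This is a contradiction.

(b). Take $z\ne1$ in the center of the realization of $Q$ and fixed by a hyperplane.
\end{proof}

The next construction is modelled on the balance arguments used for solvable functors of rank at least $4$; compare \cite{Go}.

\begin{Lemma}\label{sol:3}
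Suppose the values of $\theta$ are solvable and let $\pi$ be a set of primes. There is a normal subfunctor $\psi_\pi$ such that, for all noncyclic $B$,
\[ \psi_\pi(B)=\{g\in\theta(B)\mid g\in O_\pi(\theta(B_0))\text{ for all }B_0\in\Hyp(B)\}. \]
\end{Lemma}
\begin{proof}
For noncyclic $B$, define $\psi_\pi(B)\unlhd\theta(B)$ by the formula. We claim that $\psi_\pi(B)\le O_\pi(\theta(B_1))$ whenever $1\ne B_1<B$. Put $X=\theta(B_1)/O_\pi(\theta(B_1))$. The image of $\psi_\pi(B)$ is a $\pi$-group. It centralizes $C_{O_{\pi'}(X)}(B_0)$ whenever $B_1\le B_0\in\Hyp(B)$, so it centralizes $O_{\pi'}(X)$. As $X$ is solvable and $O_\pi(X)=1$, the image is trivial.

Let $B\le C$ be noncyclic. The claim gives $\psi_\pi(C)\le\psi_\pi(B)$. Conversely let $g\in\psi_\pi(B)\cap\theta(C)$ and $C_0\in\Hyp(C)$. Then $C_0$ contains some $B_0\in\Hyp(B)$, so $g\in O_\pi(\theta(B_0))\cap\theta(C_0)\le O_\pi(\theta(C_0))$. Thus $\psi_\pi(B)\cap\theta(C)=\psi_\pi(C)$.

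For cyclic $B$, apply Theorem~\ref{prel:2}(a) to the $A/B$-group $\theta(B)$. It yields a subgroup $\psi_\pi(B)$ whose fixed point subgroups are the $\psi_\pi(C)$, $C>B$. If $B<C\in\Hyp(A)$ then $\psi_\pi(B)$ is generated by the groups $\psi_\pi(B_1)$ with $B<B_1\le C$, so it is normalized by $\theta(C)$. These groups $\theta(C)$ generate $\theta(B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sol:1}]
Take $p$, $Q$, $C$ and $z$ as in Lemma~\ref{sol:2}. Since $z\notin\psi_{p'}(C)$, simplicity gives $\psi_{p'}=1$. By solvability, $z\in O_{p',p}(\theta(B_0))$ for all $1\ne B_0\le C$.

Let $B\in\Hyp(C)$ and let $Y$ be the normal closure of $z$ in $\theta(B)$. Then $B$ is noncyclic and $Y\le O_{p',p}(\theta(B_0))$ for all $B_0\in\Hyp(B)$. So every $p'$-element of $Y$ lies in $\psi_{p'}(B)=1$, whence $z\in O_p(\theta(B))$. It follows that $z\in\psi_p(C)$. By simplicity $\psi_p=\theta$. Hence $\theta$ and $Q$ agree on hyperplanes, and $\theta=Q$.
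\end{proof}

\section{Composition factors}\label{cf}
Fix a nonabelian simple group $L$ and identify it with its group of inner automorphisms.

\begin{Definition}\label{cf:1}
Let $G$ be an $A$-group.
\begin{itemize}
\item Given $E\in\Omega(G)$ and an isomorphism $E\to L$, conjugation defines a homomorphism $\phi:N_G(E)\to\Aut(L)$. The set of all such $\phi$ is denoted by $\I(G)$. We call $E$ the \emph{factor} of $\phi$.
\item A subgroup $B\le A$ is \emph{good} for $\phi$ if $N_B(E)$ centralizes $E$.
\item For $M\le G$, the restriction of $\phi$ to $N_M(E)$ is written $\phi|_M$.
\end{itemize}
\end{Definition}

The set $\I(G)$ does not depend on the series used to define $\Omega(G)$. By part (a) of the next lemma, with $B=1$, each $\phi$ determines its factor. There are commuting actions of $GA$ and $\Aut(L)$ on $\I(G)$, given by $\phi^x(g)=\phi(xgx^{-1})$ and $\phi^\alpha(g)=\alpha^{-1}\phi(g)\alpha$. The group $\Aut(L)$ is regular on the members with a given factor $E$. If $x\in GA$ normalizes $E$ and induces on it the automorphism corresponding to $\alpha$, then $\phi^x=\phi^{\alpha^{-1}}$.

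\begin{Lemma}\label{cf:2}
Let $G$ be an $A$-group with $|E|\le|L|$ for all $E\in\Omega(G)$. Let $B\le A$ and $M=C_G(B)$. Let $\phi,\phi'\in\I(G)$ have factors $E,E'$.
\begin{enumerate}
\item[(a)] $C_M(E)=C_M(E')$ if and only if $E$ and $E'$ are $B$-conjugate. An element of $M$ that preserves the $B$-orbit of $E$ normalizes $E$.
\item[(b)] $\phi|_M\in\I(M)$ if and only if $B$ is good for $\phi$. The members of $\I(G)$ that restrict to a given member of $\I(M)$ form exactly one $B$-orbit.
\item[(c)] If $L$ is a $K$-group then $\phi|_M=\phi'|_M$ if and only if $\phi$ and $\phi'$ are $B$-conjugate.
\item[(d)] There is a subgroup $B_1$, good for $\phi$, with $C_B(G)\le B_1\le B$ and $m(B/B_1)\le d(G)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Intersect the series for $G$ with $M$. A nonabelian factor $G_i/G_{i-1}$ contributes a direct product of groups $\widehat E$, one for each $B$-orbit of simple factors $E$. Projection maps $\widehat E$ isomorphically onto $C_E(N_B(E))$, which is nontrivial by Theorem~\ref{prel:2}(b). Note also that $\phi^b|_M=\phi|_M$ for $b\in B$.

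(a). Suppose $E$ and $E'$ are not $B$-conjugate, with $E$ no higher than $E'$ in the series. An element of $M$ representing a nontrivial element of $\widehat E$ centralizes $E'$ but not $E$. The converse is clear. A permutation that commutes with a transitive abelian $r$-group is an $r$-element, which gives the second assertion.

(b). By the assumption on orders, $\widehat E$ has a composition factor isomorphic to $L$ only if $E\cong L$ and $N_B(E)$ centralizes $E$. In that case $N_M(\widehat E)=N_M(E)$ by (a), and $\widehat E\to E$ is an isomorphism commuting with this group. So $\I(M)$ consists of the restrictions of those members of $\I(G)$ for which $B$ is good.

Now suppose $\phi|_M=\phi'|_M$. By (a), after conjugating by an element of $B$ we have $E=E'$. Then $\phi'=\phi^\alpha$, where $\alpha$ centralizes the image of $C_E(N_B(E))$ in $L$. If $B$ is good for $\phi$ then $\alpha=1$. This proves (b).

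(c). In the previous paragraph, if $B$ is not good then $N_B(E)$ induces a group $\gen\sigma$ of order $r$. Theorem~\ref{prel:3}(b) gives $\alpha\in\gen\sigma$, so again $\phi'$ is $B$-conjugate to $\phi$.

(d). Let $B_1/C_B(E)$ be a complement to $N_B(E)/C_B(E)$ in $B/C_B(E)$.
\end{proof}

\section{Nonsolvable functors}\label{non}
The two main theorems will be proved together.

\begin{Hypothesis}\label{non:1}
$\theta$ is a functor and one of the following holds.
\begin{enumerate}
\item[(K)] The values of $\theta$ are $K$-groups, $m(A)\ge4$, $d=1$ and $e=0$.
\item[(N)] $d(\theta)\le d$, $m(A)\ge3d+4$ and $e=d$.
\end{enumerate}
\end{Hypothesis}
\noindent In either case $d(\theta)\le d$, the values of $\theta$ are $e$-tame, $m(A)\ge e+4$ and $m(A)\ge d+e+3$.

\begin{Theorem}\label{non:2}
Assume Hypothesis~\ref{non:1}, that $\theta$ is simple and that some $\theta(B)$ is nonsolvable. Then $\theta$ has an $e$-tame realization.
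\end{Theorem}

These assumptions remain in force to the end of the section. Let $L$ have the largest order among the nonabelian composition factors of the groups $\theta(B)$, and abbreviate $\I(\theta(B))$ to $\I(B)$. Lemma~\ref{cf:2} applies to every inclusion $\theta(C)\le\theta(B)$. In particular each member of $\I(C)$ extends to a member of $\I(B)$ when $B\le C$.

\begin{Lemma}\label{non:3}
For every $B$, each member of $\I(B)$ is defined on the whole of $\theta(B)$.
\end{Lemma}
\begin{proof}
Put $s=1$ in case (K) and $s=2d+1$ in case (N), so that $m(A)\ge s+e+3$. For $m(B)\ge s$ we first construct complex $\theta(B)A$-modules $F(B)$, together with transitive $\theta(C)A$-embeddings $F(C)\to F(B)$ having image $C_{F(B)}(C)$, for $B\le C$.

\emph{Case} (K). By Theorem~\ref{prel:3}(a), $\Aut(L)$ has a linear character $\zeta$ with kernel $O_{r'}(\Aut(L))$. Let $F(B)$ consist of the functions $f:\I(B)\to\mathbb C$ with $f(\phi^\alpha)=\zeta(\alpha)f(\phi)$ for all $\alpha\in\Aut(L)$. If $C$ fixes $f$ and is not good for $\phi$ then $f(\phi)=0$, as $\zeta$ is nontrivial on elements of order $r$. So Lemma~\ref{cf:2}(b) identifies $C_{F(B)}(C)$ with $F(C)$.

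\emph{Case} (N). Let $\Xi(B)$ be the set of subgroups $\ker\phi\cap\theta(B)$, where $\phi\in\I(B_1)$ and $1\ne B_1\le B$. By Lemma~\ref{cf:2}(b),(d), we may always choose $B_1$ with $m(B/B_1)\le d$, and may then replace it by any nontrivial subgroup. Let $F(B)$ be the space of functions on $\Xi(B)$. It suffices to show that, for $B\le C$ and $m(B)\ge s$, intersection with $\theta(C)$ induces a bijection $\Xi(B)/C\to\Xi(C)$.

It is onto because $B$ meets every subgroup of corank at most $d$ in $C$ nontrivially. Two subgroups of corank at most $d$ in $B$ also meet nontrivially, so any two members of $\Xi(B)$ come from the same set $\I(B_1)$. If they have the same intersection with $\theta(C)$ then they are $C$-conjugate by Lemma~\ref{cf:2}(a).

We now glue the modules. Let $F$ be the direct sum, over the linear characters $\chi$ of $A$, of the $\chi$-eigenspaces of the modules $F(\ker\chi)$. Then $F(B)=C_F(B)$ whenever $m(B)\ge s$. Suppose $m(B)>s$. For each linear character $\mu$ of $B$, the $\mu$-eigenspace of $F$ is the $\mu$-eigenspace of $F(\ker\mu)$, and so is a $\theta(B)$-module. Thus $\theta(B)$ acts on $F$, extending its given action on $F(B_1)$ for every $B_1\le B$ of rank at least $s$. These subspaces span $F$, so the actions for different $B$ are compatible. Corollary~\ref{con:7}(b) gives an equivariant homomorphism $\theta\to GL(F)$.

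Let $p$ divide $|L|$ and take $C$ and $z$ from Lemma~\ref{sol:2}(b). For $1\ne B\le C$, the element $z$ centralizes a Sylow $p$-subgroup of each $E\cong L$ in $\Omega(\theta(B))$. So it normalizes $E$, and induces an $r'$-automorphism on it. In either case $z$ acts trivially on $F(B)$ for all $B\in\Hyp(C)$, and hence on $F$. Since $\theta$ is simple, it acts trivially on $F$.

Finally let $C$ be any hyperplane, let $1\ne B\le C$ and let $L\cong E\in\Omega(\theta(B))$. In case (K), $F(B)$ contains a nonzero function supported on the maps with factor $E$, so $\theta(C)$ normalizes $E$. In case (N), $\theta(C)$ normalizes $C_{\theta(C)}(E)\in\Xi(C)$, so it normalizes $E$ by Lemma~\ref{cf:2}(a). For $B<A$ these groups $\theta(C)$ generate $\theta(B)$, which proves the lemma. The case $B=A$ follows by restriction.
\end{proof}

Choose $H\le A$ maximal subject to $\I(H)\ne\emptyset$. By Lemma~\ref{cf:2}(b),(d) we have $m(A/H)\le d$. Call a homomorphism $\phi:\theta\to\Aut(L)$ \emph{full} if $\phi_B\in\I(B)$ whenever $1\ne B\le H$.

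\begin{Lemma}\label{non:4}
There is a full homomorphism $\phi$ with the following property. If $\phi'$ is full and $\phi'_B=\phi_B$ for some $1\ne B\le H$, then $\phi'=\phi^b$ for some $b\in B$.
\end{Lemma}
\begin{proof}
The candidates for $\phi_B$ will form an affine space over $\FF_r$. We make a coherent choice by gluing the spaces of affine functions.

If $m(H)\ge4$, put $A^*=H$. Otherwise (K) holds, $m(A)=4$ and $m(H)=3$. We call this the \emph{exceptional case} and put $A^*=A$. Let $\phi_*$ be the restriction to $\theta(A^*)$ of a member of $\I(H)$. Call $1\ne B\le A^*$ \emph{admissible} if some member of $\I(B)$ extends $\phi_*$, and then let $\Phi(B)$ be the set of all such members. Nontrivial subgroups of admissible groups are admissible. This applies in particular to the nontrivial subgroups of $H$.

\emph{Step 1: the sets $\Phi(B)$.} Let $B$ be admissible and $B\le C\le A^*$. Two members of $\Phi(B)$ agree on $\theta(C)$ if and only if they are $C$-conjugate. This is Lemma~\ref{cf:2}(c) in the exceptional case and Lemma~\ref{cf:2}(b) otherwise. So $\Phi(B)$ is a single $A^*$-orbit and hence an affine space. If $C$ is also admissible then restriction maps $\Phi(B)$ onto $\Phi(C)$.

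Let $C$ have index at most $r$ in $A^*$. We claim that the set of restrictions of $\Phi(B)$ to $\theta(C)$ is the same for all admissible $B\le C$. This is clear if $C=A^*$ or $C$ is admissible. Otherwise we are in the exceptional case and $m(C)=3$. By Lemma~\ref{cf:2}(d), each admissible $B\le C$ lies in an admissible hyperplane of $C$. Any two of these meet nontrivially, which proves the claim. We denote this set of restrictions by $\Phi(C)$.

\emph{Step 2: affine functions.} For $\chi\in\Hom(A^*,\FF_r)$, a \emph{function of degree $\chi$} is a map $f:\Phi(\ker\chi)\to\FF_r$ satisfying
\[ f(\xi^a)=f(\xi)+\chi(a)\qquad(\xi\in\Phi(\ker\chi),\ a\in A^*). \]
For admissible $B$, let $\Lambda(B)$ be the set of functions whose degrees vanish on $B$. By Step~1, $\Lambda(B)$ is the vector space of all affine functions on $\Phi(B)$. It is a subspace of $\Lambda(B_1)$ when $1\ne B_1\le B$. A linear form on $\Lambda(B)$ that sends the constant function $1$ to $1$ is evaluation at a unique point of $\Phi(B)$.

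Any two degrees vanish on a common nontrivial subgroup of $H$. So the degrees that occur form a subspace $X$ of $\Hom(A^*,\FF_r)$.

\emph{Step 3: a decomposition of $X$.} Outside the exceptional case, put $X_0=X$ and $\chi_0=0$, and let $f_0$ be the zero function.

In the exceptional case, let $X_0$ be the set of $\chi\in X$ whose kernels are not admissible. It contains $0$. As $A$ is not good for the members of $\Phi(H)$, it acts nontrivially on $\Phi(H)$. So there is a function $f_0$ whose degree $\chi_0$ has kernel $H$. We claim that $X_0$ is a subspace and that $X=\gen{\chi_0}\oplus X_0$.

Let $Y\le X$ have dimension $2$ with $Y\not\subseteq X_0$, and let $B$ be the common kernel of its members. Then $B$ is admissible and $A/B$ acts freely on $\Phi(B)$. So the factor $E$ of a member of $\Phi(B)$ has $C_A(E)=B$. As $A$ is not good, $|N_A(E):B|=r$. By Lemma~\ref{cf:2}(b), $N_A(E)$ is the only hyperplane containing $B$ that is not admissible. Thus $Y\cap X_0$ is a subspace of dimension $1$. It follows that $X_0$ is closed under addition and meets every $2$-dimensional subspace containing $\chi_0$ nontrivially, as claimed.

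\emph{Step 4: existence.} Let $U$ be the set of functions with degree in $X_0$ and $T$ the set of those with degree in $\chi_0+X_0$. The degree of each $f\in T$ has admissible kernel. So for $g\in U$, the sum $f+g\in T$ can be formed in $\Lambda(B)$ for any $B\ne1$ on which both degrees vanish, and it does not depend on $B$. Define $\tau_g(f)=f+g$. Then $\tau_g$ is a permutation of $T$ with $\tau_g^r=1$.

Since $m(A^*)\ge4$, any three functions $f\in T$ and $g,g'\in U$ lie in a common space $\Lambda(B)$. Hence the $\tau_g$ commute. Moreover $g\mapsto f_0+g$ is a bijection $U\to T$. So the $\tau_g$ generate a transitive elementary abelian $r$-group $\mathcal T$, which is therefore regular. Choose a homomorphism $\epsilon:\mathcal T\to\FF_r$ with $\epsilon(\tau_1)=1$.

Let $1\ne B\le H$. Then $\Lambda(B)=\gen{f_0}\oplus(U\cap\Lambda(B))$. For $g,g'\in U\cap\Lambda(B)$, the permutations $\tau_g\tau_{g'}$ and $\tau_{g+g'}$ agree at $f_0$ and so are equal. Thus $f_0\mapsto0$, $g\mapsto\epsilon(\tau_g)$ defines a linear form on $\Lambda(B)$. It is evaluation at some $\phi_B\in\Phi(B)$. The forms are compatible, so the maps $\phi_B$ are too.

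For any $B\le A$ with $B\cap H\ne1$, let $\phi_B$ be the restriction of $\phi_{B\cap H}$. This covers all $B$ with $m(B)>d$. Since $m(A)\ge d+e+3$, Corollary~\ref{con:7}(b) yields a full homomorphism $\phi$.

\emph{Step 5: uniqueness.} Let $\phi'$ and $B$ be as in the statement. Then $\phi'$ extends $\phi_*$, so $\phi'_{B_1}\in\Phi(B_1)$ for all $1\ne B_1\le H$. Each function $f$ can therefore be evaluated at the restrictions of $\phi$ and of $\phi'$. The difference $f(\phi')-f(\phi)$ depends only on the degree $\chi$ of $f$. It is additive in $\chi$, because any two functions lie in some $\Lambda(B_1)$ with $B_1\le H$. It vanishes when $\chi(B)=0$. Hence it equals $\chi(b)$ for some fixed $b\in B$.

Then $\phi'$ and $\phi^b$ agree on $\theta(h)$ for all $h\in H^\#$. Each $\theta(C)$ is generated by the groups $\theta(C\gen h)$, so $\phi'=\phi^b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{non:2}]
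Take $\phi$ from Lemma~\ref{non:4}. The maps $\phi^a$, $a\in A$, are the coordinates of a homomorphism $\theta\to\Aut(L)[A]$. It is equivariant when $A$ permutes the coordinates regularly. It is nontrivial, so by simplicity it is injective.

The elements of $\theta$ that map into $L[A]$ form a normal subfunctor. Let the factor of $\phi_H$ lie in $G_i/G_{i-1}$, in the series for $\theta(H)$. Then $G_i$ induces inner automorphisms on every $A$-conjugate of that factor, so $G_i$ maps into $L[A]$. By simplicity, we may regard all of $\theta$ as lying in $L[A]$.

Let $G\le L[A]$ be generated by the groups $\theta(B)$. Each coordinate map $\pi_a:G\to L$ is onto. So $G$ is a direct product of copies of $L$, one for each of the distinct subgroups $\ker\pi_a$, and $A$ permutes these copies transitively.

Let $1\ne B\le H$. Each $\pi_a$ maps $\theta(B)$ onto $L$. Suppose $\pi_a$ and $\pi_{a'}$ have the same kernel on $\theta(B)$. Then there is $\alpha\in\Aut(L)$ such that the full homomorphism $(\phi^{a'a^{-1}})^\alpha$ agrees with $\phi$ on $\theta(B)$. By Lemma~\ref{non:4} it equals $\phi^b$ for some $b\in B$, and so $\ker\pi_{a'}=\ker\pi_{ab}$.

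Consequently, if $B$ has $t$ orbits on the components of $G$, then $\theta(B)$ has $t$ distinct normal subgroups with quotient $L$. Hence
\[ |\theta(B)|\ge|L|^t\ge|C_G(B)|. \]
Thus $\theta(B)=C_G(B)$. For arbitrary $C\ne1$, the group $C_G(C)$ is generated by the groups $C_{\theta(h)}(C)\le\theta(C)$, $h\in H^\#$. So $G$ realizes $\theta$.

To see that $G$ is $e$-tame, it remains to consider a component $E$ of $G$ itself. In case (K) it is a $K$-group. In case (N), since $C_G(H)\cong L^t$, a component of $\theta(H)$ projects isomorphically onto $E$. This projection commutes with $N_A(E)$, so $m(N_A(E)/C_A(E))\le d(\theta)\le e$.
\end{proof}

\section{The main theorems}\label{main}

\begin{proof}[Proof of Theorems A and B]
We show that a functor satisfying Hypothesis~\ref{non:1} has an $e$-tame realization, by induction on $\sum_B|\theta(B)|$. The case $\theta=1$ is trivial. The hypothesis passes to normal subfunctors and quotients, so by Theorem~\ref{ext:1} we may assume that $\theta$ is simple. Theorem~\ref{sol:1} or Theorem~\ref{non:2} now supplies the realization $G$.

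Let $G'$ be any realization. By Corollary~\ref{con:7}(a), the embedding $\theta\to G'$ extends uniquely to an equivariant homomorphism $G\to G'$. It is onto because the groups $C_{G'}(a)$ generate $G'$. Its kernel is $A$-invariant and meets each $C_G(a)$ trivially, so it is trivial.

Finally suppose (K) holds and let $E\in\Omega(G)$. As $G$ is $0$-tame, either $E$ is a $K$-group or $N_A(E)$ centralizes $E$. In the second case $E$ is isomorphic to a composition factor of $\theta(A)$, and so is again a $K$-group. Hence $G$ is a $K$-group.
\end{proof}

\begin{proof}[Proof of Corollary C]
Let $\theta$ be a signalizer functor on $X$ and let $G$ be the realization just constructed. The inclusions $\theta(B)\to X$ extend to an equivariant homomorphism $G\to X$, which is injective as above. Its image is a finite $A$-invariant $r'$-subgroup whose fixed point subgroups are the $\theta(a)$.
\end{proof}

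The same argument deduces McBride's theorem for $m(A)\ge4$ from Theorem~A. We end by showing that neither Theorem~A nor the case $d(\theta)=0$ of Theorem~B extends to rank $3$.

\begin{Example}\label{main:1}
Let $m(A)=3$ and choose an odd prime $p\equiv1\bmod r$. Let $\chi_1,\chi_2,\chi_3$ be a basis of $\Hom(A,\FF_p^\times)$. Let $V$ be the $\FF_pA$-module with a basis of eigenvectors $u_1,u_2,u_3,v,w$ for the characters
\[ \chi_1,\quad\chi_2,\quad\chi_3,\quad\chi_1\chi_2,\quad\chi_1\chi_2\chi_3. \]
Define an alternating bilinear product by $[u_1,u_2]=v$ and $[v,u_3]=w$, all other pairs of basis vectors having product $0$. It is preserved by $A$.

If $B\ne1$ then $C_V(B)$ is spanned by a subset of the basis that omits some $u_i$, so $[[x,y],z]=0$ on $C_V(B)$. Hence $x\cdot y=x+y+\frac12[x,y]$ makes $C_V(B)$ into a $p$-group $\theta(B)$, in which the commutator of $x$ and $y$ is $[x,y]$. This defines an abstract $A$-signalizer functor.

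Any two basis vectors lie in a common $\theta(B)$. In a group containing the amalgam, $u_3$ would commute with $u_1$ and $u_2$, and hence with $v$. But $[v,u_3]=w$ is nontrivial. So $\theta$ embeds in no group, and in particular has no realization.
\end{Example}

\end{document}
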